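\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[On the spectrum of radii of convergence of $q$-reals]
{On the spectrum of radii of convergence of $q$-deformed real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-deformation of a real number $x>0$ is a power series whose radius of
convergence $R(x)$ is at least $R_\star=\frac{3-\sqrt5}{2}$. This was conjectured by
Leclere, Morier-Genoud, Ovsienko and Veselov, and proved by Etingof and Ovsienko.
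We replace $R_\star$ by an explicit bound depending on the longest run of $1$'s in the
continued fraction of $x$. For all large $L$ we find the exact minimum of the radius
among the numbers with no run longer than $L$. We also prove that the radii fill the
segment $[R_\star,1]$ and that $R(x)=R_\star$ for almost every $x$, and we determine
the natural boundary of almost every $q$-real.
\end{abstract}

\maketitle

\section{Introduction}

Hurwitz's theorem singles out the golden ratio $\varphi=\frac{1+\sqrt5}{2}$ as the
number worst approximated by rationals. The classical theory (see \cite{Aigner}) goes on
to ask how the approximation constant improves away from $\varphi$, which constants
occur, and what the constant of a typical number is.

We treat these three questions for the $q$-deformed real numbers of Morier-Genoud and
Ovsienko \cite{MGO1,MGO2}. Their construction assigns to every real $x>0$ a series
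$[x]_q\in\Z[[q]]$, which is a rational function when $x$ is rational. Let $R(x)$ be its
radius of convergence. Leclere, Morier-Genoud, Ovsienko and Veselov \cite{LMOV} computed
$$
R_\star:=R(\varphi)=\frac{3-\sqrt5}{2}=0.381966\ldots
$$
and conjectured that $R(x)\ge R_\star$, with equality only on the $\PSL(2,\Z)$-orbit of
$\varphi$. For rational $x$ they proved that $R(x)>3-2\sqrt2$, and that $R(x)>R_\star$
if all the Hirzebruch--Jung coefficients of $x$ are at least $4$.

The inequality $R(x)\ge R_\star$ was then obtained for metallic numbers by Ren
\cite{Ren}, and for rationals by Elzenaar, Gong, Martin and Schillewaert \cite{EGMS}.
Etingof \cite{Et} proved $R(x)\ge2-\sqrt3$ for all $x$, and refuted the equality clause
by finding uncountably many $x$ with $R(x)\le R_\star$. Finally, Etingof and Ovsienko
\cite{EO} proved $R(x)\ge R_\star$ for all $x>0$.

Our first result strengthens this last theorem. Let $x=[a_1,a_2,a_3,\ldots]$ be the
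regular continued fraction of $x$; for a rational we always take the expansion of
\emph{odd} length. Let $\ell(x)\in\{0,1,2,\ldots,\infty\}$ be the supremum of the lengths
of the runs of consecutive $1$'s in $a_2,a_3,\ldots$ For $6<\nu\le\infty$ define
$\varrho(\nu)\in(0,1)$ by
$$
\varrho(\nu)+\frac1{\varrho(\nu)}=1+2\cos\frac{2\pi}{\nu}.
$$
This function decreases strictly to $\varrho(\infty)=R_\star$, and
$\varrho(\nu)=R_\star\bigl(1+\frac{4\pi^2}{\sqrt5\,\nu^2}+O(\nu^{-4})\bigr)$.

\begin{thm}\label{BoundThm}
For every real $x>0$ one has
$$
R(x)\ge\varrho\bigl(\ell(x)+11\bigr).
$$
In particular, $R(x)>R_\star$ unless the continued fraction of $x$ contains arbitrarily
long runs of $1$'s.
\end{thm}

Only the constant $11$ can be improved here, and for long runs we find the optimal
bound. Put
$$
\xi_L=[1,\underbrace{1,\ldots,1}_{L},3,\underbrace{1,\ldots,1}_{L},3,\ldots].
$$

\begin{thm}\label{SharpThm}
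For all sufficiently large $L$, every real $x>0$ with $\ell(x)\le L$ satisfies
$R(x)\ge R(\xi_L)$. Moreover, $R(\xi_L)=\varrho\bigl(L+6+O(L^{-2})\bigr)$.
\end{thm}

It was suggested in \cite{LMOV} that the set of radii might resemble the Lyapunov
spectrum of \cite{SV}, which is a segment. The study of this set is also proposed in
\cite{EO}. We determine it completely.

\begin{thm}\label{SpecThm}
The set of radii $R(x)$ of the non-integer numbers $x>0$ is the segment $[R_\star,1]$.
\end{thm}

Following \cite{MGOV}, consider the set $\Sigma$ of non-zero poles of the functions
$[x]_q$, $x\in\Q$. Let $\Omega$ be the connected component of
$\C\setminus\overline\Sigma$ containing $0$. Every series $[x]_q$ with $x>0$ extends
holomorphically to $\Omega$ (Lemma~\ref{ExtLem}).

\begin{thm}\label{AEThm}
For Lebesgue almost every $x>0$ one has $R(x)=R_\star$. Furthermore, for almost every
$x$ the boundary of $\Omega$ is a natural boundary: the germ of $[x]_q$ at a point
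$c\in\Omega$ extends meromorphically to an open disc centred at $c$ only if this disc
lies in $\Omega$.
\end{thm}

Thus the equality, originally expected on a single orbit, holds almost everywhere.

The main tool is an explicit fractional-linear map whose iterates have non-negative
Taylor coefficients in $-q$. The idea of using a majorant with non-negative coefficients
in $-q$ appears in \cite{EO}, where the majorant comes from $[\varphi]_q$ and is the same
for all $x$. Our majorants depend on the runs of $1$'s and remain finite beyond
$R_\star$. Theorem~\ref{AEThm} rests on a different argument, from ergodic theory.

Section~\ref{DefS} recalls the definitions and rewrites the $q$-continued fraction in a
convenient variable. Section~\ref{GoldS} studies the map just mentioned.
Theorems~\ref{BoundThm} and~\ref{SharpThm} are proved in Section~\ref{LowS}, and
Theorems~\ref{SpecThm} and~\ref{AEThm} in Section~\ref{SpecS}. Section~\ref{MiscS}
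contains examples and the questions we leave open.

\section{Definition of $q$-reals and a change of variable}\label{DefS}

\subsection{Modular invariance and stabilization}

We use the following facts from \cite{MGO1,MGO2,LMG}. The maps
$$
T_q(z)=qz+1,\qquad S_q(z)=-\frac1{qz}
$$
deform $x\mapsto x+1$ and $x\mapsto-1/x$, and define an action $\gamma\mapsto\gamma_q$ of
$\PSL(2,\Z)$. The $q$-rationals are determined by $[0]_q=0$ and
\begin{equation}\label{Equiv}
[\gamma x]_q=\gamma_q\bigl([x]_q\bigr).
\end{equation}
If rationals $x_n$ tend to an irrational $x$, then each coefficient of the expansion of
$[x_n]_q$ at $q=0$ is eventually constant. The limit depends only on $x$ and is denoted by
$[x]_q$. It is a Laurent series (a power series if $x>0$), and \eqref{Equiv} remains true.

Integer translations change neither $R(x)$ nor $\ell(x)$, so we may assume $a_1=1$
whenever convenient.

\subsection{Continued fractions as words}

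Set
$$
t=-q,\qquad p=p(t)=1+t+t^2,\qquad U_x(t)=(1+t)[x]_{-t}-1 .
$$
For $r\le1$, the series $[x]_q$ converges in the open disc of radius $r$ if and only if
$U_x$ does. Consider the maps
$$
T(u)=-tu,\qquad F(u)=F_t(u)=\frac{tp\,(1+u)}{p-tu},
$$
which are invertible for $0<|t|<1$. Powers of maps always denote iterates.

\begin{lem}
If $x=[a_1,\ldots,a_k]\ge1$ with $k$ odd, then
\begin{equation}\label{Word0}
U_x=T^{a_1-1}F\;T^{a_2-1}F\cdots T^{a_k-1}F\,(0).
\end{equation}
\end{lem}

\begin{proof}
Let $M_q=T_qS_qT_q$, so that $M_q(z)=qz/(qz+1)$. By \eqref{Equiv},
\begin{equation}\label{TM}
[x]_q=T_q^{a_1}M_q^{a_2}T_q^{a_3}\cdots T_q^{a_k}(0).
\end{equation}
In the variable $u=(1+t)z-1$, the map $T_q$ becomes $T$, and $M_q$ becomes
$M(u)=-(p+t^2u)/(1-tu)$. A direct computation gives $F^2=TM$. The map $J=T^{-1}F$ has a
traceless matrix, so it is an involution, and $M=JTJ$. The point $z=0$ becomes
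$u=-1=J(0)$. Hence $U_x=T^{a_1}JT^{a_2}J\cdots T^{a_k}J(0)$.
\end{proof}

\begin{rem}
The involution $J$ deforms $x\mapsto1/x$. Up to our change of variable, it belongs to
Jouteur's action of $\mathrm{PGL}(2,\Z)$ \cite{Jou}.
\end{rem}

If $a_1=1$, we group the letters of \eqref{Word0} and obtain
\begin{equation}\label{Word}
U_x=F^{n_1}T^{m_1}F^{n_2}\cdots T^{m_{j-1}}F^{n_j}(0),
\qquad m_i\ge1,\quad 1\le n_i\le\ell(x)+1 .
\end{equation}

The map $F$ sends $\Z[[t]]$ to $t\Z[[t]]$, and $F(u)-F(u')$ is divisible by $t(u-u')$. So
for an irrational $x\ge1$ the right-hand side of \eqref{Word0} converges coefficientwise
to $U_x$ as $k\to\infty$, whatever the parity of $k$. The first $k$ coefficients of
$U_x$ depend only on $a_1,\ldots,a_k$. Every infinite word
$F^{n_1}T^{m_1}F^{n_2}\cdots$ with $n_i\ge1$, $m_i\ge0$ arises in this way from an
irrational $x\in(1,2)$.

\section{The golden map and its iterates}\label{GoldS}

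The word of $\varphi$ is $FFF\cdots$, and we call $F$ the \emph{golden map}.

\subsection{Positivity}

The map $F$ itself has Taylor coefficients of both signs, but its iterates do not.

\begin{prop}\label{PosProp}
For $n\ge2$, the expansion of $F_t^n(u)$ in powers of $t$ and $u$ has non-negative
coefficients. Suppose that $0<r<1$ and that $V,F_r(V),\ldots,F_r^{n-1}(V)$ belong to
$[0,p(r)/r)$. Then this expansion converges to $F_t^n(u)$ for $|t|\le r$, $|u|\le V$, and
therefore $|F_t^n(u)|\le F_r^n(V)$ there.
\end{prop}

\begin{proof}
One computes
\begin{align}
F^2(u)&=tp+\frac{t^2(1+t)^2\,u}{1-tu},\label{F2}\\
F^3(u)&=\frac{t(1+t^2)}{1-t}+\frac{t^3(1+t)^2}{(1-t)(1-t^3)}\cdot
\frac{u}{1-\frac{t(1+t^2)}{1-t^3}\,u}.\notag
\end{align}
Both expansions have non-negative coefficients. The map $F_r$ is positive and increasing
on $[0,p(r)/r)$, so by the hypothesis $F_r^n$ has no pole on $[0,V]$. For $n=2,3$ this
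says that the geometric series in $u$ converges at $(r,V)$, which proves the claim. Every
$F^n$ with $n\ge2$ is a composition of copies of $F^2$ and $F^3$, and the general case
follows.
\end{proof}

\subsection{The golden map as a rotation}

Let $R_\star<r<1$. Write $r=\varrho(\pi/\theta)$ with $0<\theta<\pi/6$, that is,
$r+r^{-1}=4\cos^2\theta-1$. Put
\begin{gather*}
s=\sqrt{p(r)}=2\sqrt r\cos\theta,\\
g=\frac{1-r}{\sqrt r}=\sqrt{4\cos^2\theta-3},\qquad
h=\frac{1+r}{\sqrt r}=\sqrt{4\cos^2\theta+1}.
\end{gather*}
Since $1-g^2\cos^2\theta=h^2\sin^2\theta$, we can set
$$
\mu=\frac{h\sin\theta}{1+g\cos\theta}=\frac{1-g\cos\theta}{h\sin\theta}.
$$
Define an angular coordinate $A(u)$ modulo $\pi$ on $\R\cup\{\infty\}$ by
$$
\tan A(u)=\mu\,\frac{s+u}{s-u}.
$$
For $u\ge0$ we take $A(u)\in(0,\pi)$. On this half-line $A$ is increasing, $A(s)=\pi/2$,
and $A(s^2/u)=\pi-A(u)$.

\begin{prop}\label{RotProp}
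One has $A(F_r(u))=A(u)+\theta$ modulo $\pi$. If $0\le V\le W<\infty$, $n\ge2$ and
$A(V)+n\theta\le A(W)$, then
$$
|F_t^n(u)|\le F_r^n(V)\le W\qquad\text{for }|t|\le r,\ |u|\le V.
$$
\end{prop}

\begin{proof}
In the variable $C=(s+u)/(s-u)$ the map $F_r$ is
$$
C\mapsto\frac{s(1+r)C+s(1-r)+2r}{(s(1-r)-2r)C+s(1+r)}
=\frac{Ch\cos\theta+1+g\cos\theta}{h\cos\theta-(1-g\cos\theta)C}.
$$
So $\mu C$ is sent to $(\mu C+\tan\theta)/(1-\mu C\tan\theta)$, which is the first
assertion. Under the stated condition, the points $V,F_r(V),\ldots,F_r^n(V)$ increase and
stay in $[V,W]$. A non-negative number with finite positive image under $F_r$ is less than
$p(r)/r$, so Proposition~\ref{PosProp} applies.
\end{proof}

\section{Proof of Theorems~\ref{BoundThm} and~\ref{SharpThm}}\label{LowS}

Both lower bounds reduce to rationals. Suppose that $|U_x|\le W$ on $|t|<r$ for all
rationals with $a_1=1$ and $\ell(x)\le L$. Then the $j$-th coefficient of each of these
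series has modulus at most $Wr^{-j}$. Truncating an infinite continued fraction at an odd
place does not increase $\ell$. Hence the same estimate holds for the irrationals with
$a_1=1$ and $\ell(x)\le L$, and $R(x)\ge r$ whenever $\ell(x)\le L$.

\subsection{Proof of Theorem~\ref{BoundThm}}

Let $L$ be finite, and take
$$
\theta=\frac{\pi}{L+11},\qquad r=\varrho(L+11),\qquad
W=\frac{s}{\sqrt r}=2\cos\theta,\qquad V=rW=s\sqrt r .
$$

\begin{lem}\label{StepLem}
If $|t|\le r$, $|u|\le V$ and $1\le n\le L+1$, then $|F_t^n(u)|\le W$.
\end{lem}

\begin{proof}
We have $h\le\sqrt5$, $g\cos\theta\le1$ and $g^2\cos\theta=\cos3\theta$. Therefore
$$
\tan A(V)=\mu\,\frac{1+\sqrt r}{1-\sqrt r}
=\frac{h(h+2)\sin\theta}{g(1+g\cos\theta)}
\le\frac{(5+2\sqrt5)\sin\theta}{2\cos3\theta}
<\frac{5\theta}{\cos3\theta}\le\tan5\theta .
$$
The last step uses $5\theta<\pi/2$ and
$5\theta\cot5\theta\le1-\frac{25}{3}\theta^2\le\cos3\theta$. Thus $A(V)<5\theta$. Since
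$VW=s^2$, we get
$$
A(W)-A(V)=\pi-2A(V)>(L+1)\theta,
$$
and Proposition~\ref{RotProp} gives the lemma for $n\ge2$.

Now let $n=1$. We have $r\le\varrho(11)<0.448$, and so $V=\sqrt{rp(r)}<0.86$. For
$t=re^{i\alpha}$,
$$
\left|\frac{p(t)}{t}\right|^2
=\Bigl(2\cos\alpha+\frac{r+r^{-1}}2\Bigr)^2+\frac34\,(r^{-1}-r)^2>1.54^2 .
$$
By the maximum principle, $|t/p(t)|<0.65$ for $|t|\le r$. Hence
$$
|F_t(u)|\le\frac{0.448\cdot1.86}{1-0.65\cdot0.86}<1.9<2\cos\frac{\pi}{11}\le W,
$$
as required.
\end{proof}

For $|t|\le r$ and $m\ge1$, the map $T^m$ sends the disc $|u|\le W$ into the disc
$|u|\le V$. Reading \eqref{Word} from right to left and applying Lemma~\ref{StepLem}, we
find $|U_x(t)|\le W$ for $|t|\le r$. This proves the theorem when $\ell(x)$ is finite.

Since $W<2$ and $r>R_\star$ for every $L$, we have also shown that
\begin{equation}\label{Two}
|U_x(t)|\le2\qquad\text{for }|t|<R_\star
\end{equation}
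for all rational $x\ge1$. Passing to the limit gives \eqref{Two} for all real $x\ge1$,
which covers the case $\ell(x)=\infty$. \qed

\subsection{The numbers $\xi_L$}

Let $N=L+1$, and regard $B(\theta)=A(rs)$ as a function of $\theta$. The formula
$$
\tan B(\theta)=\mu\,\frac{1+r}{1-r}=\frac{h^2\sin\theta}{g(1+g\cos\theta)}
$$
shows that $B$ is odd and analytic near $0$, with $B(\theta)=\frac52\theta+O(\theta^3)$.
For large $N$ the equation
\begin{equation}\label{Edge}
N\theta+2B(\theta)=\pi
\end{equation}
therefore has a unique small solution $\theta_N$, near which its left-hand side is
increasing. It satisfies $\pi/\theta_N=N+5+O(N^{-2})$. Put $r_N=\varrho(\pi/\theta_N)$.

\begin{lem}\label{UpLem}
For large $L$ one has $R(\xi_L)\le r_N$.
\end{lem}

\begin{proof}
The series $U=U_{\xi_L}$ satisfies $U=F^N(t^2U)$. If $R(\xi_L)>r_N$, then for $r$
slightly larger than $r_N$ the real number $U(r)$ is fixed by $u\mapsto F_r^N(r^2u)$.
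This map is the product $\iota_1\iota_2$ of the involutions
$$
\iota_1(u)=F_r^N(s^2/u),\qquad \iota_2(u)=s^2/(r^2u).
$$
The fixed points of $\iota_2$ are $\pm s/r$, and $A(s/r)=\pi-B$. The map $\iota_1$ acts
by $A\mapsto N\theta-A$, so its fixed points have angles $N\theta/2$ and
$(N\theta+\pi)/2$.

At $r=r_N$ these angles are $\pi/2-B$ and $\pi-B$. For large $N$ both lie in $[B,\pi-B]$,
so both fixed points are finite and positive. This remains true for slightly larger $r$,
and then
$$
\frac{N\theta}2<\pi-B<\frac{N\theta+\pi}2 .
$$
So the fixed points of $\iota_1$ separate those of $\iota_2$. The two involutions are thus
reflections of the hyperbolic plane in crossing geodesics. Their product is a non-trivial
rotation and has no real fixed point, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{SharpThm}}

By Lemma~\ref{UpLem}, it remains to bound $U_x$ uniformly on $|t|\le r_N$, for large $N$
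and rational $x$ with $a_1=1$, $\ell(x)\le N-1$. We treat the point $t=R_\star$
separately from the rest of the circle $|t|=R_\star$.

\begin{lem}\label{NearLem}
There is a neighbourhood $O$ of $R_\star$, independent of $N$, such that for large $N$
all these $x$ satisfy $|U_x(t)|\le4$ for $t\in O$, $|t|\le r_N$.
\end{lem}

\begin{proof}
Let $K$ be the disc $|u|\le5/2$. At $t=R_\star$ we have $F(u)=4R_\star(1+u)/(4-u)$. The
sets $F(K)$, $TF(K)$ and $FTF(K)$ are then the discs with real diameters
$$
[-0.352\ldots,\,3.565\ldots],\quad[-1.361\ldots,\,0.134\ldots],\quad
[-0.103\ldots,\,0.448\ldots].
$$
Also $|F(u)|<1$ for $|u|\le1/2$. Choose $O$ so small that, for $t\in O$,
\begin{equation}\label{Open}
FTF(K)\subset\{|u|<0.46\},\qquad F(\{|u|\le1/2\})\subset K .
\end{equation}

Take $r=r_N$, $V=rs$ and $W=s/r$, and let $D$ be the disc $|u|\le V$. Equation
\eqref{Edge} says that $A(V)+N\theta=A(W)$. As $N\to\infty$,
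$$
V\to0.472\ldots,\qquad W\to3.236\ldots,\qquad
F_r^{N-1}(V)=F_r^{-1}(W)\to2.396\ldots
$$
Let $N$ be large, $t\in O$ and $|t|\le r$. Proposition~\ref{RotProp} and \eqref{Open}
give
$$
FTF(K)\subset D,\qquad F^n(D)\subset K\quad(0\le n<N),\qquad
F^N(D)\subset\{|u|\le W\}.
$$
In particular, the set $X=D\cup F(D)\cup\cdots\cup F^N(D)$ lies in the disc $|u|\le W$.

We claim that $F^nT^m(u)\in X$ for $u\in X$, $1\le n\le N$ and $m\ge1$. If $m\ge2$, then
$T^m(u)\in D$ because $r^2W=V$. The same holds if $m=1$ and $u\in D$. In the remaining
case $m=1$ and $u\in F(K)$, so $FT(u)\in D$ and $F^nT(u)\in F^{n-1}(D)$. This proves the
claim, and \eqref{Word} gives $U_x(t)\in X$.
\end{proof}

\begin{lem}\label{FarLem}
Every $q_0\ne-R_\star$ with $|q_0|=R_\star$ has a neighbourhood on which $|[x]_q|\le2$
for all rational $x\ge1$.
\end{lem}

\begin{proof}
We find a closed disc $\Delta\subset\{|z|\le2\}$ containing $0$ such that, at $q=q_0$,
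every word of length two in $T_q,M_q$ maps $\Delta$ into its interior. This property
persists for $q$ near $q_0$. Since $M_q(0)=0$, the word \eqref{TM} can be given even
length, and the lemma follows.

For $q_0=R_\star$, take the disc with diameter $[-1,2]$. Both maps send it into its
interior.

For non-real $q_0$, take $\Delta=\{|z|\le\varphi\}$. On this disc
$|q_0z|\le\varphi^{-1}$, so
$$
|T_{q_0}(z)|\le1+\varphi^{-1}=\varphi,\qquad
|M_{q_0}(z)|\le\frac{\varphi^{-1}}{1-\varphi^{-1}}=\varphi .
$$
Equality forces $q_0z=\pm\varphi^{-1}$. In that case $z$ is a non-real point of
$\partial\Delta$ and its image is real. So after two steps no point of $\Delta$ lies on
$\partial\Delta$.
\end{proof}

The circle $|t|=R_\star$ is covered by $O$ and finitely many neighbourhoods from
Lemma~\ref{FarLem}. Together with the disc $|t|<R_\star$, where \eqref{Two} holds, they
cover the disc $|t|\le r_N$ for large $N$, because $r_N\to R_\star$. Hence $R(x)\ge r_N$
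whenever $\ell(x)\le L$. Since $\ell(\xi_L)=L$, Lemma~\ref{UpLem} gives $R(\xi_L)=r_N$.
\qed

\section{Proof of Theorems~\ref{SpecThm} and~\ref{AEThm}}\label{SpecS}

\subsection{Proof of Theorem~\ref{SpecThm}}

It is known that $R(x)\le1$ for non-integer $x$; see the introductions of \cite{Et,EO}.
The endpoints of the segment are attained by $\varphi$ and by $[1/2]_q=q/(1+q)$. So fix
$r\in(R_\star,1)$, and write $p$ for $p(r)$. We construct a word in $F$ and even powers
of $T$ whose series blows up exactly at $t=r$.

We have
$$
F_r(u)-u=\frac{\chi(u)}{p-ru},\qquad\chi(u)=ru^2-(1-r)p\,u+rp .
$$
By Proposition~\ref{RotProp}, $F_r$ has no real fixed point, so $\chi$ has a positive
minimum on $\R$. Thus $F_r$ maps $(0,p/r)$ increasingly onto $(r,\infty)$, and moves each
point of this interval to the right by at least a fixed amount.

Let $I=(rp,\,p/r]$. The intervals $I,r^2I,r^4I,\ldots$ partition $(0,p/r]$. The backward
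orbit of a point $w\in I$ under $F_r$ decreases until it enters $(0,r]$. This takes at
least two steps, because $w>rp=F_r(r)$. So we can choose successively points
$w_0,w_1,\ldots$ of $I$, even integers $m_j\ge0$ and integers $n_j\ge2$ such that
\begin{equation}\label{Greedy}
\frac1r=r^{m_0}w_0,\qquad w_{j-1}=F_r^{n_j}(r^{m_j}w_j),\quad r^{m_j}w_j\le r
\qquad(j\ge1),
\end{equation}
and such that the hypothesis of Proposition~\ref{PosProp} holds for $n=n_j$,
$V=r^{m_j}w_j$.

Let $U_j(t)$ be the series of the infinite word
$F^{n_{j+1}}T^{m_{j+1}}F^{n_{j+2}}T^{m_{j+2}}\cdots$. For even $m$, the map $T^m$ is
multiplication by $t^m$. By Proposition~\ref{PosProp}, the series
$F^{n_{j+1}}T^{m_{j+1}}\cdots F^{n_k}(0)$ have non-negative coefficients and increase
coefficientwise with $k$. By the same proposition and \eqref{Greedy}, they converge at
$t=r$ to sums not exceeding $w_j$. By monotone convergence, the numbers $w_j^*=U_j(r)$
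satisfy
$$
rp\le w_j^*\le w_j,\qquad w_{j-1}^*=F_r^{n_j}(r^{m_j}w_j^*).
$$

\begin{lem}\label{ContrLem}
One has $w_0^*=w_0$.
\end{lem}

\begin{proof}
Put $\delta_j=\log(w_j/w_j^*)$, so that $0\le\delta_j\le2\log(1/r)$. The map
$H=F_r^{n_j}$ fixes both roots of $\chi$, and therefore $H'(u)=\chi(H(u))/\chi(u)$. Set
$$
\omega(u)=\frac{\chi(u)}u=r\Bigl(u+\frac pu\Bigr)-(1-r)p .
$$
With both integrals taken over $[r^{m_j}w_j^*,\,r^{m_j}w_j]$, we have
$$
\delta_j=\int\frac{du}u,\qquad
\delta_{j-1}=\int\frac{\omega(H(u))}{\omega(u)}\,\frac{du}u .
$$
On this segment $u\le r$ and $rp\le H(u)\le p/r$. Hence
\begin{equation}\label{Omega}
\omega(u)-\omega(H(u))=r\,(H(u)-u)\Bigl(\frac{p}{uH(u)}-1\Bigr)
\ge r^2(p-1)\Bigl(\frac ru-1\Bigr)\ge0,
\end{equation}
and so $\delta_{j-1}\le\delta_j$.

Suppose that $\delta_0>0$. On the lower half of the segment, measured by $du/u$, we have
$r/u\ge e^{\delta_0/2}$. Since $\omega$ is bounded on $[rp,p/r]$, inequality
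\eqref{Omega} gives $\omega(H(u))/\omega(u)\le c$ on this half, with $c<1$ independent of
$j$. Then $\delta_{j-1}\le\frac{1+c}2\,\delta_j$ for all $j$, which contradicts the
boundedness of $\delta_j$.
\end{proof}

Let $x$ be the irrational with the word $F^2T^{m_0}F^{n_1}T^{m_1}\cdots$, so that
$U_x=F^2(t^{m_0}U_0)$. The series $t^{m_0+1}U_0(t)$ has non-negative coefficients and no
constant term. By \eqref{Greedy} and Lemma~\ref{ContrLem}, its sum at $t=r$ is $1$.
Formula \eqref{F2} now shows that $U_x$ is holomorphic for $|t|<r$ and tends to infinity
as $t\uparrow r$. Hence $R(x)=r$. \qed

\subsection{The common domain of holomorphy}

By \eqref{Two}, the domain $\Omega$ contains the disc $|q|<R_\star$. Since
$[-1/n]_q=-1/(q[n]_q)$, the set $\Sigma$ contains all roots of unity other than $1$. Put
$\Omega^*=\Omega\setminus\{0\}$.

The next lemma is an elementary form of the holomorphic motion of limit sets, which
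Elzenaar \cite{Elz} describes for $q$-reals. We claim no novelty for it.

\begin{lem}\label{ExtLem}
Every $[x]_q$, $x\in\R$, extends holomorphically to $\Omega^*$. For locally uniform
convergence on $\Omega^*$, the following hold.

(i) The map $x\mapsto[x]_q$ is continuous on the irrationals.

(ii) For every rational $y$ there are non-empty open intervals $I_n(y)$ such that
$[x_n]_q\to[y]_q$ for any irrationals $x_n\in I_n(y)$.
\end{lem}

\begin{proof}
For $q\in\Omega^*$ the values $[y]_q$, $y\in\Q\cup\{\infty\}$, are pairwise distinct.
Indeed, by \eqref{Equiv} we can move one point of a pair to $\infty$, and $q\notin\Sigma$.
So the functions $[y]_q$ with $y\ne0,1,\infty$ omit the values $0,1,\infty$, and form a
normal family by Montel's theorem.

For a bounded sequence $x_n$, coefficientwise convergence of $[x_n]_q$ implies locally
uniform convergence on $0<|q|<R_\star$, by \eqref{Two} and a translation. For sequences
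in the closure of our normal family, it then implies locally uniform convergence on
$\Omega^*$ to a holomorphic function. This gives the extension and (i).

For (ii), translate so that $y=[a_1,\ldots,a_k]\ge1$ with $k$ odd, and take the interval
of numbers $[a_1,\ldots,a_k,n,\ldots]$. For these, the argument $0$ in \eqref{Word0} is
replaced by a multiple of $t^n$.
\end{proof}

The function
$$
[\varphi]_q=\frac{q^2+q-1+\sqrt{(q^2+3q+1)(q^2-q+1)}}{2q}
$$
(see \cite{LMOV}) has a branch point at $-R_\star$. Therefore $-R_\star\notin\Omega$.

\subsection{Proof of Theorem~\ref{AEThm}}

We need the ergodicity of the geodesic flow on the modular surface, in the following form.

\begin{theo}[Hedlund \cite{Hed}]
A measurable subset of $\R^2$ which is invariant under the diagonal action of
$\PSL(2,\Z)$ has zero or full Lebesgue measure.
\end{theo}

Applying such ergodicity to an equivariant map is a standard device of rigidity theory.
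We combine it with the normal family argument behind the $\lambda$-lemma of \cite{MSS}.

\begin{prop}\label{ErgProp}
Let $G\subset\C\setminus\{0\}$ be an open disc with centre $c\in\Omega$. Let $E$ be the
set of irrationals $x$ such that the germ of $[x]_q$ at $c$ extends to a meromorphic
function $f_x$ on $G$. Then either $E$ has measure zero, or $G\subset\Omega$.
\end{prop}

\begin{proof}
The holomorphic maps from $G$ to the Riemann sphere form a Polish space, on which
restriction to a small disc around $c$ is continuous and injective. By the Lusin--Souslin
theorem \cite[Theorem~15.1]{Kec}, a continuous injection between Polish spaces sends Borel
sets to Borel sets. With Lemma~\ref{ExtLem}(i), this shows that the set $E$ and the map
$x\mapsto f_x$ are Borel.

By \eqref{Equiv}, the set $E$ is invariant and $f_{\gamma x}(q)=\gamma_q(f_x(q))$. Assume
that $E$ has positive measure. Then it has full measure, by Hedlund's theorem applied to
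$E\times E$.

Let $G'=G\setminus\{e^{\pm i\pi/3}\}$. For a compact set $K\subset G'$, put
$$
Z_K=\{(x,y)\in E^2:\ f_x(q)=f_y(q)\text{ for some }q\in K\}.
$$
This set is Borel and invariant, so it has zero or full measure. Suppose that it has full
measure. If $K$ is a finite union of compact pieces, then the set $Z$ of some piece has
full measure. Repeated subdivision gives nested compact sets $K_n$, shrinking to a point
$q_0$, with every $Z_{K_n}$ of full measure. Then $Z_{\{q_0\}}=\bigcap_nZ_{K_n}$ has full
measure. So $f_x(q_0)$ is almost everywhere equal to a constant $z_0$, which must be fixed
by $T_{q_0}$ and $S_{q_0}$. This means that $q_0z_0^2=-1$ and $(1-q_0)z_0=1$. It follows
that $q_0^2-q_0+1=0$, contrary to $q_0\in G'$.

Hence every $Z_K$ is null, and for almost every pair $(x,y)$ the graphs of $f_x$ and $f_y$
over $G'$ are disjoint. By Fubini's theorem, there are $y_1,y_2,y_3\in E$ and a set
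$E'\subset E$ of full measure such that $f_x,f_{y_1},f_{y_2},f_{y_3}$ have pairwise
disjoint graphs over $G'$ for all $x\in E'$. The cross-ratio of these four functions omits
$0,1,\infty$. By Montel's theorem, the family $\{f_x\}_{x\in E'}$ is normal on $G'$.

Let $a\ne0$ be rational. Choose $x_n\in E'\cap I_n(a)$ and $x_n'\in E'\cap I_n(0)$ such
that $f_{x_n}$ and $f_{x_n'}$ have disjoint graphs over $G'$. Near $c$ we have
$f_{x_n}\to[a]_q$ and $f_{x_n'}\to0$. By normality, this holds locally uniformly on $G'$
in the spherical metric. If $[a]_q$ had a zero in $G'$, then near this zero it would be a
uniform limit of the non-vanishing holomorphic functions $f_{x_n}-f_{x_n'}$. This is
impossible by Rouch\'e's theorem, as $[a]_q\not\equiv0$.

So $[-1/a]_q=-1/(q[a]_q)$ has no pole in $G'$. As $a$ was arbitrary,
$G'\cap\Sigma=\emptyset$. Thus $G$ contains only finitely many roots of unity, so it does
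not meet the unit circle, and $G=G'$. The disc $G$ is therefore disjoint from
$\overline\Sigma$, and lies in $\Omega$.
\end{proof}

Apply Proposition~\ref{ErgProp} to the countably many discs $G\not\subset\Omega$ which
avoid $0$, have rational radius, and have centre in $\Omega\cap\Q(i)$. Let $x$ be an
irrational outside all the resulting null sets.

Suppose that the germ of $[x]_q$ at some $c\in\Omega$ extends meromorphically to a disc
$G_0\not\subset\Omega$ centred at $c$. Let $b\in G_0$ be a point of $\partial\Omega$
nearest to $c$. One of our countably many discs contains $b$, lies in $G_0$, and has its
centre in $\{|q-c|<|b-c|\}$. This contradicts the choice of $x$, so $\partial\Omega$ is a
natural boundary.

Taking $c=0$ and using $-R_\star\notin\Omega$, we get $R(x)\le R_\star$. The opposite
inequality is contained in Theorem~\ref{BoundThm}. \qed

\section{Miscellaneous examples and questions}\label{MiscS}

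\begin{ex}
A non-integer rational with Hirzebruch--Jung coefficients $c_1,\ldots,c_N\ge4$ has the
regular expansion $[c_1-1,1,c_2-2,1,\ldots,c_{N-1}-2,1,c_N-1]$. So $\ell(x)\le1$, and
Theorem~\ref{BoundThm} raises the bound $R_\star$ of \cite{LMOV} for this class to
$\varrho(12)=0.4354\ldots$ The same bound holds for every real number without two
consecutive $1$'s in its continued fraction.
\end{ex}

\begin{ex}
Some restriction on $L$ is needed in Theorem~\ref{SharpThm}. For $r=0.55$ one has
$F_r^2(2r^2)<2$. By Proposition~\ref{PosProp}, the functions $(F^2T^2)^k(0)$ are bounded
by $2$ on $|t|\le r$, and so $R(\xi_1)\ge0.55$. On the other hand $\ell(\sqrt3)=1$, and
$R(\sqrt3)=0.5277\ldots$ by \cite{LMOV}. We have not computed the value of $L$ from which
Theorem~\ref{SharpThm} holds.
\end{ex}

By Theorems~\ref{BoundThm} and~\ref{AEThm}, the set where $R(x)=R_\star$ is contained in
the set where $\ell(x)=\infty$, and the two differ by a set of measure zero. We do not
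know whether they coincide.

\end{document}
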